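\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}

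\begin{document}

\title[Endpoint variation for multi-parameter rough singular integrals]
{An endpoint variational inequality for multi-parameter singular integrals with rough kernels and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that for every $n$ and every $r>2$, the $r$-variation of the truncations of an $n$-parameter singular integral with rough kernel is of weak type $L(\log L)^{n-1}$. The $n$ truncation radii vary independently. The angular part of the kernel need only belong to $L^q$ for some $q>1$, and it may depend measurably on the variable of integration. The power of the logarithm is sharp. As applications we obtain, in any number of parameters, the endpoint estimate for the maximal truncated operator, the existence of principal values, and endpoint variational inequalities for the multiple Hilbert transform, for rough averages and for ergodic singular integrals.
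\end{abstract}

\maketitle

\section{Introduction}

A singular integral is defined as a limit of truncated integrals. The maximal truncated operator controls the size of these truncations, and their variation controls how they converge. For rough kernels, both can be estimated on $L^p$, $1<p<\infty$, by the Fourier transform or by the method of rotations. These methods do not reach the endpoint $p=1$. On product spaces there is a further difficulty: the weak type $(1,1)$ inequality is false, and with $n$ parameters one expects $L^1$ to be replaced by $L(\log L)^{n-1}$.

Let us first recall what is known. For $d_1,\dots,d_n\ge1$ put
\[
\R^{\mathbf d}=\R^{d_1}\times\dots\times\R^{d_n},\qquad
\mathbf S=\Sp^{d_1-1}\times\dots\times\Sp^{d_n-1},
\]
and write $u'=(u_1/|u_1|,\dots,u_n/|u_n|)$ for $u\in\R^{\mathbf d}$. Suppose that $\Omega\in L^1(\mathbf S)$ satisfies
\begin{equation}\label{e:cancel}
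\int_{\Sp^{d_i-1}}\Omega(\theta_1,\dots,\theta_n)\,d\theta_i=0,\qquad i=1,\dots,n.
\end{equation}
For $\eps=(\eps_1,\dots,\eps_n)\in(0,\infty)^n$ define
\begin{equation}\label{e:trunc}
T_{\Omega,\eps}f(x)=\int_{|x_1-y_1|>\eps_1,\dots,|x_n-y_n|>\eps_n}
\frac{\Omega((x-y)')}{\prod_{i}|x_i-y_i|^{d_i}}\,f(y)\,dy .
\end{equation}
Set $T_\Omega f=\lim_{\eps\to0}T_{\Omega,\eps}f$ and $T^*_\Omega f=\sup_\eps|T_{\Omega,\eps}f|$.

For $n=1$, the $L^p$ theory goes back to Calder\'on and Zygmund \cite{CZ}. The $L^p$ variational inequalities are due to Campbell, Jones, Reinhold and Wierdl \cite{CJRW}; see also Jones, Seeger and Wright \cite{JSW}. After the planar results of Christ and Rubio de Francia \cite{CR} and of Hofmann \cite{Ho}, the endpoint was settled in three steps.

\begin{thmA}
Let $n=1$, and let $\Omega\in L^q(\mathbf S)$, $q>1$, satisfy \eqref{e:cancel}. The following operators are of weak type $(1,1)$:

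{\rm (i) (Seeger \cite{Se})} the singular integral $T_\Omega$;

{\rm (ii) (Lai \cite{La})} the maximal truncated operator $T_\Omega^*$;

{\rm (iii) (Bhojak and Shrivastava \cite{BS})} the $r$-variation of $(T_{\Omega,\eps})_{\eps>0}$, for $r>2$.
\end{thmA}

For $n=2$, smooth kernels were treated by R. Fefferman and Stein \cite{RFS}, and kernels in $L^q$ by Duoandikoetxea \cite{Du}. Al-Salman, Al-Qassem and Pan weakened the size condition as follows. For kernels in the product Hardy space, see \cite{CFHW}.

\begin{thmB}[\cite{AAP}]
Let $n=2$, and let $\Omega\in L(\log L)^2(\mathbf S)$ satisfy \eqref{e:cancel}. Then $T_\Omega$ is bounded on $L^p$ for $1<p<\infty$.
\end{thmB}

The two-parameter endpoint theory began with C. Fefferman's work on the double Hilbert transform \cite{CF}; see \cite{CLLP} for global estimates with smooth kernels. The rough case was proved very recently by Chen, He and Hu.

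\begin{thmC}[\cite{CHH}]
Under the assumptions of Theorem B, for every $\lambda>0$,
\[
|\{T^*_\Omega f>\lambda\}|\le C_\Omega\int\frac{|f|}{\lambda}\Big(1+\log^+\frac{|f|}{\lambda}\Big)dx,
\]
and the same inequality holds for $T_\Omega$.
\end{thmC}

Theorem C leaves two questions. Does the maximal endpoint estimate hold with three or more parameters? Does Theorem A(iii) have an analogue for any $n\ge2$? We answer both for kernels in $L^q$.

Let $a$ be a function on a product of totally ordered sets, and let $|a|_\infty=\sup|a|$. By the \emph{slice} $a^i(t)$ we mean the function obtained from $a$ by setting its $i$-th argument equal to $t$. Define
\begin{equation}\label{e:norm}
\var^i_r(a)=\sup_{t_0<\dots<t_J}\Big(\sum_{j=1}^J|a^i(t_j)-a^i(t_{j-1})|_\infty^r\Big)^{1/r},
\qquad |a|_r=|a|_\infty+\sum_i\var_r^i(a).
\end{equation}
The supremum over the other arguments is thus taken separately in each term of the sum. Changing one coordinate at a time gives
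\begin{equation}\label{e:chain}
\Big(\sum_j|a(\eps^j)-a(\eps^{j-1})|^r\Big)^{1/r}\le|a|_r
\end{equation}
for every coordinatewise increasing chain $\eps^0\le\eps^1\le\cdots$.

We also allow kernels which are not of convolution type. If $\Omega=\Omega(y,\theta)$ is measurable on $\R^{\mathbf d}\times\mathbf S$, we define $T_{\Omega,\eps}$ by \eqref{e:trunc} with numerator $\Omega(y,(x-y)')$. Our main result reads as follows.

\begin{theorem}\label{t:main}
Let $n\ge1$, $q>1$ and $r>2$. Suppose that for every $y$ the function $\Omega(y,\cdot)$ satisfies \eqref{e:cancel} and $\|\Omega(y,\cdot)\|_{L^q(\mathbf S)}\le1$. Then for every $\lambda>0$,
\[
\Big|\Big\{x\in\R^{\mathbf d}:\big|(T_{\Omega,\eps}f(x))_{\eps\in(0,\infty)^n}\big|_r>\lambda\Big\}\Big|
\le C_{\mathbf d,q,r}\int_{\R^{\mathbf d}}\frac{|f|}{\lambda}\log^{n-1}\Big(e+\frac{|f|}{\lambda}\Big)dx .
\]
\end{theorem}

The exponent $n-1$ cannot be lowered (Remark \ref{r:sharp}). To our knowledge the theorem is new for every $n\ge2$, and the resulting bound for $T_\Omega^*$ is new for $n\ge3$. Our size condition on $\Omega$ is stronger than that of Theorem C, so we do not recover that theorem in full.

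The operator is not a tensor product, so one cannot simply iterate Theorem A. We treat the variables one at a time. The truncations in the other variables then produce a function which depends on the direction of integration and takes values in the space normed by \eqref{e:norm}. Singular integrals are not bounded on functions with values in this space. We therefore subtract a smooth average of the full singular integral from its truncation and estimate only the difference. Once this has been done in every variable, what remains is controlled by a square function and a multi-parameter form of L\'epingle's inequality \cite{Le}.

Several ingredients come from earlier work. The microlocal decomposition and the tube estimate \eqref{e:tube} are Seeger's \cite{Se}; they were adapted to non-convolution kernels by Ding and Lai \cite{DL}. We express the microlocal step as a velocity averaging lemma, in the spirit of \cite{GLPS,PS}. Rademacher--Menshov arguments were used for endpoint bounds of maximal truncations in \cite{KL,La,BS}. The splitting of a sequence of bounded $r$-variation into a small part and a part of bounded variation underlies the work of Pisier and Xu \cite{PX}. The comparison with dyadic martingales follows \cite{JSW}, and the localization by a square function follows Chang and R. Fefferman \cite{ChF}.

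In Section \ref{s:2} we deduce Theorem \ref{t:main} from three lemmas, which are proved in Sections \ref{s:3} and \ref{s:4}. Section \ref{s:5} contains applications and Section \ref{s:6} some questions.

We write $A\lc B$ if $A\le CB$. The constants $C,c>0$ may change from line to line, and depend only on dimensions, exponents and the number of parameters. For a dyadic cube $I$ we denote its side length by $\ell(I)$ and its parent by $\hat I$, and we put $I^{(\nu)}=\{x:\dist(x,I)\le\nu\ell(I)\}$. The operator $\E_j$ averages over the dyadic cubes of side $2^j$, and $\Delta_j=\E_{j-1}-\E_j$. The Hardy--Littlewood maximal operator is $M$, and $\avg$ denotes a mean value. We use freely the Littlewood--Paley, Marcinkiewicz and vector-valued Calder\'on--Zygmund theorems \cite{St}, the martingale square function inequalities \cite{Bu}, and the strong and weak type vector-valued maximal inequalities of C. Fefferman and Stein \cite{FS}.

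\section{Proof of Theorem \ref{t:main}}\label{s:2}

We may assume that $1<q<2$ and that all functions are real.

An \emph{array} is a real function on a product of $N\ge0$ finite totally ordered sets. No constant will depend on the sizes of these sets, so our estimates pass to countable index sets by monotone convergence. A monotone substitution in one of the indices does not increase $|a|_r$. For $r<r_1<\infty$ we have
\begin{equation}\label{e:interp}
|a|_{r_1}\lc|a|_\infty^{1-r/r_1}|a|_r^{r/r_1}.
\end{equation}
A greedy selection gives the following fact.
\begin{itemize}
\item[(G)] If $|a|_r\le W$ and $0<\tau\le1$, then each index set can be cut into at most $2\tau^{-r}$ intervals such that every slice is within $\tau W$, in the norm $|\cdot|_\infty$, of the first slice of its interval.
\end{itemize}

Let $(\W,d\omega)$ be an auxiliary $\sigma$-finite measure space. For an array depending on $\omega$, put
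\[
[a]_r=\Big(\int_\W|a(\omega)|_r^q\,d\omega\Big)^{1/q},\qquad 2<r\le\infty .
\]
Let $Y$ be the space of those $a$ for which these norms are finite. If $N=0$, then $Y=L^q(\W)$ and we write $[a]$ for its norm.

A function $F:\R^d\times\Sp^{d-1}\to Y$ is \emph{simple} if it is a finite sum of terms $\one_I(x)\gamma(\theta)a$, with $I$ a dyadic cube, $\gamma$ bounded and $a\in Y$. It is \emph{cancellative} if $\int F(x,\theta)\,d\theta=0$. Define
\[
\T_\eps F(x)=\int_{\Sp^{d-1}}\int_\eps^\infty F(x-t\theta,\theta)\,\frac{dt}{t}\,d\theta .
\]
If $F$ is simple and cancellative, then $\T F=\lim_{\eps\to0}\T_\eps F$ exists in $L^q$ by \cite{CZ}.

Fix a smooth $\varphi\ge0$ with integral $1$, supported in the unit ball. Let $V_j$ be convolution with $2^{-jd}\varphi(2^{-j}\cdot)$, and put $P_j=3V_j^2-2V_j^3$. Then
\begin{equation}\label{e:factor}
P_{j-1}-P_j=\widetilde Q_jQ_j,
\end{equation}
where $Q_j=V_{j-1}-V_j$ and $\widetilde Q_j=3(V_{j-1}+V_j)-2(V_{j-1}^2+V_{j-1}V_j+V_j^2)$. The point of this choice is that the kernels of $Q_j$ and $\widetilde Q_j$ both have integral zero.

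Finally, fix $1<p<q$ and set
\[
\psi(t)=\min(t,t^q),\qquad
\Phi_n(t)=\begin{cases}t^p,&0\le t\le1,\\ t(1+\log t)^{n-1},&t\ge1.\end{cases}
\]
Suppose that $u,f\ge0$ satisfy $|\{u>\lambda\}|\lc\int\Phi_n(f/\lambda)$ for all $\lambda>0$. Integrating against $\lambda^{q-1}d\lambda$ on $(0,1)$ and against $d\lambda$ on $(1,\infty)$, we obtain
\begin{equation}\label{e:orlicz}
\int\min(1,u)^q\lc\int\Phi_n(f),\qquad \int\psi(u)\lc\int\Phi_{n+1}(f).
\end{equation}

\subsection{Some key estimates}

Call a family $(R_j)_{j\in\Z}$ of linear operators on $\R^d$ \emph{admissible} if
\[
|R_jh(x)|\lc2^{-jd}\int_{|x-z|\le C2^j}|h(z)|\,dz,\qquad
\|\Delta_{j+t}R_j\|_{L^q\to L^q}\lc2^{-c|t|}\quad(t\in\Z).
\]
The family $(\Delta_j)$ is admissible, and so is $(\widetilde Q_j)$. For $t\le0$ this follows from the smoothness of the kernel. For $t>0$ it follows from H\"older's inequality, since $\int_I\widetilde Q_jh$ depends only on the values of $h$ within $C2^j$ of $\partial I$. Admissibility is preserved if each $R_j$ is composed on the right with a translation of length at most $2^j$.

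The first lemma is a variational inequality on $L^q$.

\begin{lemma}\label{l:lep}
Suppose that each factor in a product of $N$ Euclidean spaces carries an admissible family, and let $\mathbf R_j$, $j\in\Z^N$, be the tensor products. Then for $r>2$ and every finitely supported family of functions $(H_j)$,
\[
\Big\|\,\Big|\Big(\sum_{j>l}\mathbf R_jH_j\Big)_{l\in\Z^N}\Big|_r\Big\|_q\lc\Big\|\Big(\sum_j|H_j|^2\Big)^{1/2}\Big\|_q .
\]
Here $j>l$ means that $j_i>l_i$ for all $i$.
\end{lemma}

The second lemma concerns square functions in one variable. Let $\varsigma_j$ be independent random signs, with $j$ in a finite subset of $\Z$, and let $v$ be uniformly distributed in the unit ball.

\begin{lemma}\label{l:square}
Let $F$ be simple with values in $L^q(\W)$, and let $\|F(x)\|$ be its $L^q$ norm in $(\theta,\omega)$. Put
\[
\mathcal SF(x)=\sum_j\varsigma_j\,Q_j\T F(x+2^jv)\qquad\text{or}\qquad
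\mathcal SF(x)=\sum_j\varsigma_j\,\Delta_jF(x+2^jv),
\]
where $F$ is cancellative in the first case and independent of $\theta$ in the second. Then
\[
\big|\{x:\|\mathcal SF(x)\|_{L^q(\omega,v,\varsigma)}>1\}\big|\lc\int\psi(\|F(x)\|)\,dx .
\]
\end{lemma}

The third lemma is the main step. Let $k(\eps)$ be the integer $k$ with $2^{k-2}\le\eps<2^{k-1}$, and define
\[
D_\eps=\T_\eps-P_{k(\eps)}\T .
\]
Fix a smooth $\phi\ge0$ supported in $[\frac12,2]$ with $\sum_j\phi(2^{-j}t)=1$ for $t>0$. For $\beta:\Sp^{d-1}\to Y$, put $\beta^\sharp(u)=\phi(|u|)|u|^{-d}\beta(u/|u|)$ and define the norm
\begin{equation}\label{e:star}
[\beta]_*=\Big(\int_{\Sp^{d-1}}[\beta(\theta)]_r^q\,d\theta\Big)^{1/q}
+\Big(\int_{\R^d}\big[(P_l\beta^\sharp(u))_{l\le0}\big]_r^q\,du\Big)^{1/q}.
\end{equation}
Here and below, a one-parameter family of arrays is regarded as an array with one more index. For $G:\R^d\times\Sp^{d-1}\to Y$ set
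\[
\Sigma G(x)=\Big\|\Big(\sum_{i\in\Z}|\Delta_iG(x,\theta,\omega)|_\infty^r\Big)^{1/r}\Big\|_{L^q(\theta,\omega)}.
\]

\begin{lemma}\label{l:main}
Let $2<r<r_1<\infty$, let $G$ be simple and cancellative, and let $\eps$ range over a finite set. Then
\[
\big|\{x:[(D_\eps G(x))_\eps]_{r_1}>1\}\big|\lc\int\psi([G(x,\cdot)]_*)\,dx+\int\min(1,\Sigma G(x))^q\,dx .
\]
\end{lemma}

\subsection{The induction}

We prove a statement general enough to reproduce itself. A \emph{system} consists of the following data.
\begin{itemize}
\item There are $n\ge0$ \emph{active} variables $x_i\in\R^{d_i}$. Each carries one of the three families
\[
{\rm(T)}\ \ (\T_\eps)_\eps,\qquad {\rm(P)}\ \ (P_l\T)_l,\qquad {\rm(E)}\ \ (\E_l)_l .
\]
A variable of type (T) or (P) comes with a direction $\theta_i\in\Sp^{d_i-1}$.
\item The space $\W$ is the product of a measure space $\W_0$ and finitely many Euclidean spaces. Each of these Euclidean factors carries the family $(P_l)_l$, and its variable is called \emph{passive}.
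\end{itemize}
An \emph{input} $F(x,\theta,\omega)$ is a finite sum of terms $h(\omega)\prod\one_{I_i}(x_i)\prod\gamma_i(\theta_i)$. Here $h\in L^q(\W)$, the $I_i$ are dyadic cubes, and the $\gamma_i$ are bounded with mean zero. Let $\|F(x)\|$ be the $L^q$ norm in $(\theta,\omega)$. Applying all the families to $F$ gives an array $\mathbf AF(x,\omega)$, with one index for each active or passive variable.

\begin{proposition}\label{p:system}
Let $r>2$. For every system with $n\ge1$ and every $\lambda>0$,
\begin{equation}\label{e:system}
|\{x:[\mathbf AF(x)]_r>\lambda\}|\lc\int\Phi_n(\|F(x)\|/\lambda)\,dx .
\end{equation}
For $n=0$ we have $[\mathbf AF]_r\lc\|F\|$.
\end{proposition}

\begin{proof}
By homogeneity we take $\lambda=1$. We use induction on the number of variables of type (T), for all systems and all $r>2$ at once.

\emph{Step 1: no variable has type {\rm(T)}.}
Let $h\in L^q(dx\,d\omega)$ be the result of applying $\T$ to $F$ in all variables of type (P). In a variable of type (E), write $Q_j=\widetilde Q_j=\Delta_j$. Let $\mathbf Q_j$ and $\widetilde{\mathbf Q}_j$ be the tensor products over all active and passive variables, and put $H_j=\mathbf Q_jh$. Since $P_l$ and $\E_l$ tend strongly to zero on $L^q$ as $l\to\infty$, \eqref{e:factor} gives
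\[
(\mathbf AF)_l=\sum_{j>l}\widetilde{\mathbf Q}_jH_j .
\]
By a limiting argument we may restrict $j$ to a finite box. If $n=0$, the assertion now follows from Lemma \ref{l:lep} and the Littlewood--Paley inequality.

Let $n\ge1$. For $v=(v_1,\dots,v_n)$ in the product of the unit balls, write $2^jv=(2^{j_1}v_1,\dots,2^{j_n}v_n)$, and define
\[
\mathfrak S(x)^q=\avg_v\int_\W\Big(\sum_j|H_j(x+2^jv,\omega)|^2\Big)^{q/2}d\omega .
\]
We claim that
\begin{equation}\label{e:sq}
|\{\mathfrak S>\lambda\}|\lc\int\Phi_n(\|F\|/\lambda)\qquad(\lambda>0).
\end{equation}
By Khintchine's inequality in each index, we may replace the square sum by a sum with products of random signs. The sums $\sum\varsigma_jQ_j$ in the passive variables are bounded on $L^q(\W)$. In each active variable we then have one of the operators of Lemma \ref{l:square}. Apply that lemma to the active variables in succession. At each stage the auxiliary space includes the directions not yet integrated and the signs and vectors $v_i$ already used. By the second inequality in \eqref{e:orlicz}, each stage after the first raises the index of $\Phi$ by one. This proves \eqref{e:sq}.

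Put $O=\{\mathfrak S>1\}$ and $\pi_j(z)=\avg_v\one_{O^c}(z-2^jv)$. Write $H_j=H_j'+H_j''$, where $H_j'=H_j\one_{\{\pi_j\ge1/2\}}$. If $\pi_j(z)<\frac12$, then $O$ fills more than half of $\prod_iB(z_i,2^{j_i})$. So all the functions $\widetilde{\mathbf Q}_jH_j''$ vanish outside the set where the strong maximal function of $\one_O$ exceeds $c$. This set has measure $\lc|O|$.

For the other part we have
\[
H_j'(z)=\avg_vH_j^v(z-2^jv),\qquad H_j^v(x)=\one_{O^c}(x)\,(H_j'/\pi_j)(x+2^jv),
\]
with $0/0=0$. For each $v$, apply Lemma \ref{l:lep} to $(H^v_j)$ and to $\widetilde{\mathbf Q}_j$ composed with the translation by $2^jv$. Minkowski's inequality in $v$ gives
\[
\int\Big[\Big(\sum_{j>l}\widetilde{\mathbf Q}_jH_j'\Big)_l\Big]_r^q\,dx\lc\int_{O^c}\mathfrak S^q\,dx .
\]
The left side of \eqref{e:system} is therefore $\lc\int\min(1,\mathfrak S)^q$. Now use \eqref{e:sq} and \eqref{e:orlicz}.

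\emph{Step 2: some variable, say $x_1$, has type {\rm(T)}.}
We prove \eqref{e:system} with a given exponent $r_1>2$, and fix $2<r<r_1$. Write $x=(x_1,\bar x)$. Let $G$ be the result of applying to $F$ all the families except that of $x_1$. For almost every $\bar x$, it is a simple cancellative function of $(x_1,\theta_1)$, and
\[
\mathbf AF=(P_{k(\eps)}\T G)_\eps+(D_\eps G)_\eps .
\]
Up to a monotone substitution, the first array comes from the system in which $x_1$ has type (P). The induction hypothesis applies to it. For the second array, we apply Lemma \ref{l:main} for fixed $\bar x$ and integrate in $\bar x$. It remains to show that
\begin{equation}\label{e:remain}
\iint\psi([G]_*)\,d\bar x\,dx_1+\iint\min(1,\Sigma G)^q\,d\bar x\,dx_1\lc\int\Phi_n(\|F\|)\,dx .
\end{equation}

Fix $x_1$. Each of the two terms of $[G]_*$ in \eqref{e:star} is the output of a system with active variables $\bar x$. For the first term, $\theta_1$ is made part of $\W_0$. For the second, the input is $F^\sharp$, formed in the direction $\theta_1$, and $u$ is a new passive variable. Both inputs have norm $\lc\|F(x)\|$. If $n\ge2$, the induction hypothesis gives a weak type bound with $\Phi_{n-1}$, and \eqref{e:orlicz} bounds the first integral in \eqref{e:remain}. If $n=1$, it gives $[G]_*\lc\|F\|$, with the same conclusion.

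Next, consider the system in which $x_1$ has type (E) and $\theta_1$ is part of $\W_0$. Its output dominates $\Sigma G$, because
\[
\Big(\sum_i|\Delta_iG|_\infty^r\Big)^{1/r}\le|(\E_lG)_l|_r .
\]
This system has $n$ active variables, but fewer of type (T). The induction hypothesis and the first inequality in \eqref{e:orlicz} bound the second integral in \eqref{e:remain}.
\end{proof}

\subsection{Conclusion of the proof}

Put $F(y,\theta)=\Omega(y,\theta)f(y)$, so that $\|F(y)\|\le|f(y)|$. In polar coordinates,
\[
T_{\Omega,\eps}f=(\T_{\eps_1}\otimes\dots\otimes\T_{\eps_n})F .
\]
By Minkowski's inequality, this positive operator in $F$ is bounded from $L^1(\R^{\mathbf d};L^q(\mathbf S))$ to $L^q(\R^{\mathbf d})$ for each fixed $\eps$. Hence for almost every $x$ the integrals converge absolutely for all $\eps$, and depend continuously on $\eps$. So it suffices to let each $\eps_i$ range over a finite set.

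Inputs are dense among the $F$ which satisfy \eqref{e:cancel} and $\int\|F\|\log^{n-1}(e+\|F\|)<\infty$: approximate $F$ by sums of tensor products and subtract the mean in each $\theta_i$. Since $\Phi_n(t)\lc t\log^{n-1}(e+t)$, the theorem follows from Proposition \ref{p:system} with all variables of type (T) and $\W$ a single point. \qed

\section{Proof of Lemma \ref{l:lep}}\label{s:3}

\subsection{A jump estimate for array-valued martingales}

L\'epingle's inequality fails for general martingales with values in $\ell^\infty$. It can be saved when the values have bounded $r$-variation. A jump is either visible on a small grid chosen in advance, or it creates a new oscillation of the array, and there is room for only a limited number of those.

\begin{lemma}\label{l:jump}
Let $2<r<r_1<\infty$. Let $X_0,\dots,X_L$ be a martingale on a finite probability space, with values in the arrays with $N$ indices. Suppose that
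\[
\max_j|X_j|_r\le1,\qquad \sum_j|X_j-X_{j-1}|_\infty^2\le1 .
\]
Let $\mathcal V$ be the $r_1$-variation of $(X_j)$ in the norm $|\cdot|_\infty$. Then $\Ex\,\mathcal V^{r_1}\lc1$.
\end{lemma}

\begin{proof}
Let $0<\eta\le1$ and $K=6N+2$. Put $\sigma_0=0$, and let $\sigma_{\nu+1}$ be the first $j>\sigma_\nu$ with $|X_j-X_{\sigma_\nu}|_\infty>K\eta$. We call this a jump. If there is no such $j$, put $\sigma_{\nu+1}=L$. Let $\mathcal J_\eta$ be the number of jumps. Every time interval on which the increment of $X$ exceeds $2K\eta$ contains a jump. Hence $\mathcal V^{r_1}\lc\sum\eta^{r_1}\mathcal J_\eta$, where the sum runs over $\eta=1,\frac12,\frac14,\dots$. It suffices to prove
\begin{equation}\label{e:jump}
\Ex\,\mathcal J_\eta\lc\eta^{-r}.
\end{equation}

A \emph{grid} is a product $\Gamma=\prod_i\Gamma_i$ of subsets of the index sets. Define
\[
\Theta(a,\Gamma)=\sum_{i=1}^N\ \sum_{t<t'\text{ consecutive in }\Gamma_i}\ \max_{\prod_{i'\ne i}\Gamma_{i'}}|a^i(t')-a^i(t)| .
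\]
This quantity is convex in $a$ and does not decrease when the $\Gamma_i$ are enlarged. By H\"older's inequality it is at most $(\max_i\#\Gamma_i)^{1-1/r}|a|_r$.

We construct increasing grids $\Gamma^\nu$, known at time $\sigma_\nu$, starting from empty sets. Suppose $\Gamma=\Gamma^\nu$ has been chosen, and write $X=X_{\sigma_\nu}$ and $X'=X_{\sigma_{\nu+1}}$. Apply (G) to $X$ with $W=1$ and $\tau=\eta$. Let $\Lambda_i$ consist of $\Gamma_i$ and both endpoints of each resulting interval. The grid $\Lambda$ is known at time $\sigma_\nu$. A jump at time $\sigma_{\nu+1}$ is of the \emph{first kind} if $\max_\Lambda|X'-X|>\eta$, and of the \emph{second kind} otherwise. Unless there is a jump of the second kind, put $\Gamma^{\nu+1}=\Gamma$.

At a jump of the second kind, choose an index $\mu=(\mu_i)$ with $|X'(\mu)-X(\mu)|>K\eta$. If $\mu_i\in\Lambda_i$, put $\mu_i^-=\mu_i^+=\mu_i$. Otherwise let $\mu_i^-<\mu_i<\mu_i^+$ be its two neighbours in $\Lambda_i$. These three points lie in one interval of (G), so the corresponding slices of $X$ differ by at most $2\eta$. Since $\mu^-\in\Lambda$, it follows that
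\begin{equation}\label{e:bump}
|X'(\mu)-X'(\mu^-)|\ge(K-2N-1)\eta .
\end{equation}
Put $\Gamma_i'=\Gamma_i\cup\{\mu_i^-,\mu_i^+\}\subset\Lambda_i$ and $\Gamma_i^{\nu+1}=\Gamma_i'\cup\{\mu_i\}$.

If $\mu_i\notin\Lambda_i$, the pair $\mu_i^-<\mu_i^+$ contributes at most $4\eta$ to $\Theta(X',\Gamma')$. In $\Theta(X',\Gamma^{\nu+1})$ this term is replaced by two terms, of which the first is at least
\[
|X'(\mu_1,\dots,\mu_i,\mu_{i+1}^-,\dots,\mu_N^-)-X'(\mu_1,\dots,\mu_{i-1},\mu_i^-,\dots,\mu_N^-)| .
\]
No other term decreases. Summing over $i$ and using \eqref{e:bump}, we get
\[
\Theta(X',\Gamma^{\nu+1})\ge\Theta(X',\Gamma')+(K-6N-1)\eta\ge\Theta(X',\Gamma^\nu)+\eta .
\]

Fix an integer $J\ge2$. Let $\mathcal J'$ and $\mathcal J''$ be the numbers of jumps of the first and second kind up to time $\sigma_J$. By convexity and optional stopping, $\Ex\,\Theta(X_{\sigma_{\nu+1}},\Gamma^\nu)\ge\Ex\,\Theta(X_{\sigma_\nu},\Gamma^\nu)$. Also $\#\Gamma_i^J\le3\mathcal J''$. Therefore
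\[
\eta\,\Ex\,\mathcal J''\le\Ex\,\Theta(X_{\sigma_J},\Gamma^J)\le(3\,\Ex\,\mathcal J'')^{1-1/r},
\]
which gives $\Ex\,\mathcal J''\lc\eta^{-r}$.

For the jumps of the first kind, recall that martingale differences $\xi_j$ in $\R^D$ satisfy
\[
\Ex\Big|\sum_j\xi_j\Big|_\infty^2\lc\log(2D)\sum_j\Ex|\xi_j|_\infty^2 .
\]
Indeed, for $b=2+\log D$ the $\ell^b$ and $\ell^\infty$ norms are comparable, and the second derivative of $\|\cdot\|_{\ell^b}^2$ in a direction $\xi$ is at most $2(b-1)\|\xi\|_{\ell^b}^2$. Apply this between $\sigma_\nu$ and $\sigma_{\nu+1}$, conditionally on the past, to the restriction of the martingale to $\Lambda$. We have $\#\Lambda\le(3J+4\eta^{-r})^N$. Summing over $\nu<J$ gives $\eta^2\,\Ex\,\mathcal J'\lc\log(J/\eta)$.

Now take $J=\lceil C_0\eta^{-r}\rceil$. Since $r>2$, for large $C_0$ we obtain $\Ex\min(\mathcal J_\eta,J)\le J/2$, and so $\Prob(\mathcal J_\eta\ge J)\le\frac12$. The same argument applies conditionally after every $J$ jumps. Thus $\Prob(\mathcal J_\eta\ge\nu J)\le2^{-\nu}$, and \eqref{e:jump} follows.
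\end{proof}

\subsection{Product martingales}

On a product of $N$ Euclidean spaces, write $\E_l$ and $\Delta_l$, $l\in\Z^N$, for the tensor products of the one-variable operators.

\begin{lemma}\label{l:mart}
For every $r>2$ we have $\|\,|(\E_lh)_l|_r\|_q\lc\|h\|_q$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Restrict $l$ to a finite box and let $2<r<r_1$. By Doob's inequality and symmetry, it suffices to estimate $\var^1_{r_1}$.

Fix all variables but the first, and restrict the first to a dyadic cube of the largest size that occurs. Write $l=(l_1,\bar l)$. As $l_1$ decreases, the arrays $(\E_lh)_{\bar l}$ form a dyadic martingale $X_0,\dots,X_L$. Let $\mathcal V_j$ be its $r_1$-variation up to time $j$, and put
\[
W_j=\max_{i\le j}|X_i|_r+\Big(\sum_{1\le i\le j}|X_i-X_{i-1}|_\infty^2\Big)^{1/2}.
\]
As a function on the whole product space, $W_L$ satisfies $\|W_L\|_q\lc\|h\|_q$. For the first term this follows from Doob's inequality and the induction hypothesis. For the second it follows from the Fefferman--Stein inequality in the last $N-1$ variables and the square function inequality in the first.

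Let $W_j'$ be the maximum of $W_j$ on the atom of time $j-1$, and let $W'=\max_jW_j'$. Each atom has $2^d$ children of equal measure, where $d$ is the dimension of the first factor. Hence $\Prob(W'>t)\le2^d\,\Prob(W_L>t)$.

Let $\lambda>0$ and $0<\gamma<1$. Start the martingale at the first time $\sigma$ with $\mathcal V_\sigma>\lambda$, and stop it at the first time $j$ with $W'_{j+1}>\gamma\lambda$. Discard the atoms on which the stop precedes the start. After division by $\gamma\lambda$, the resulting martingale satisfies the hypotheses of Lemma \ref{l:jump}. If $\mathcal V_L>3\lambda$ and $W'\le\gamma\lambda$, then it is never stopped and its variation after $\sigma$ exceeds $\lambda$. Therefore
\[
\Prob(\mathcal V_L>3\lambda,\ W'\le\gamma\lambda)\lc\gamma^{r_1}\,\Prob(\mathcal V_L>\lambda).
\]
For small $\gamma$, this good-$\lambda$ inequality gives $\Ex\,\mathcal V_L^q\lc\Ex\,W_L^q$. It remains to sum over the cubes and integrate in the other variables.
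\end{proof}

\subsection{Proof of Lemma \ref{l:lep}}

For $t\in\Z^N$, consider the map $(H_j)\mapsto(\Delta_{j+t}\mathbf R_jH_j)$. Its norm on $L^q(\ell^q)$ is $\lc2^{-c|t|}$ by admissibility. Its norm on $L^q(\ell^\infty)$ is $\lc1$ by the strong maximal theorem. By interpolation and the square function inequality, $h^t=\sum_j\Delta_{j+t}\mathbf R_jH_j$ satisfies
\[
\|h^t\|_q\lc2^{-c|t|}\Big\|\Big(\sum_j|H_j|^2\Big)^{1/2}\Big\|_q .
\]
Since $\sum_{j>l}\mathbf R_jH_j=\sum_t\E_{l+t}h^t$, the result follows from Lemma \ref{l:mart}. \qed

\section{Proofs of Lemmas \ref{l:square} and \ref{l:main}}\label{s:4}

We now work in a single space $\R^d$ and write $\Sp=\Sp^{d-1}$. For a function $a$ supported in $[\frac14,2]$, put
\[
T_j^aF(x)=\int_\Sp\int_0^\infty F(x-t\theta,\theta)\,a(2^{-j}t)\,\frac{dt}{t}\,d\theta,\qquad T_j=T_j^\phi .
\]
We call $a$ a \emph{profile} if $a\ge0$ and $\|a\|_{C^1(\R)}\le C$. All estimates will be uniform over profiles.

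Let $\phi_-(t)=\sum_{j<0}\phi(2^{-j}t)$. On cancellative functions, with $k=k(\eps)$,
\begin{equation}\label{e:D}
D_\eps=(I-P_k)\sum_{j\ge k}T_j+E_\eps-Z_k .
\end{equation}
Here $E_\eps=T_k^a$ with $a(t)=\one_{\{t>2^{-k}\eps\}}\phi_-(t)$, and $Z_k=P_k\sum_{j<k}T_j$. If $\mathbf p$ is the kernel of $P_0$, cancellation in $\theta$ gives
\[
Z_kF(x)=\iint2^{-kd}\zeta^\theta\big(2^{-k}(x-z)\big)F(z,\theta)\,dz\,d\theta,\qquad
\zeta^\theta(u)=\int_0^1\big(\mathbf p(u-t\theta)-\mathbf p(u)\big)\phi_-(t)\frac{dt}t .
\]
We take this formula as the definition of $Z_k$ for all $F$. The functions $\zeta^\theta$ are uniformly smooth, are supported in $|u|\le4$, and have integral zero.

To handle the sharp cutoff in $E_\eps$, let $\tau\le\frac14$ be a power of $2$. Divide $[\frac14,\frac12)$ into intervals $\cI$ of length $\tau$. Let $a_\cI$ be $\phi_-$ times a smooth function which increases from $0$ to $1$ across $\cI$, chosen so that $\tau a_\cI$ is a profile. Then
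\begin{equation}\label{e:sharp}
\sup_{k(\eps)=k}|E_\eps F|_\infty\le\sum_\cI|T_k^{a_\cI}F|_\infty+\max_\cI T_k^{\one_\cI}|F|_\infty .
\end{equation}

\subsection{A microlocal estimate}

\begin{lemma}\label{l:micro}
{\rm(i)} If $F$ is scalar, simple and cancellative, then $\|\T F\|_q\lc\|F\|_{L^q(\R^d\times\Sp)}$.

{\rm(ii)} Let $u$ be a function and $v$ a vector field on $\R^d\times\Sp$, both bounded and compactly supported. Suppose that $\theta\cdot\nabla_xu=\dv_xv$ in the sense of distributions. Then for $0<\delta\le1$,
\[
\Big\|\int_\Sp u(\cdot,\theta)\,d\theta\Big\|_q\lc\delta^c\big(\|u\|_{L^q(\R^d\times\Sp)}+\delta^{-1}\|v\|_{L^q(\R^d\times\Sp)}\big).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $0<\varrho\le1$ put $\kappa=\theta\cdot\xi/(\varrho|\xi|)$. In coordinates in which $\theta=e_1$, we have $\xi_i\partial_i\kappa=(\one_{\{i=1\}}-\xi_i^2/|\xi|^2)\kappa$. By the Marcinkiewicz theorem, $\chi(\kappa)$ and $(1-\chi(\kappa))/\kappa$ are therefore multipliers on every $L^b$, $1<b<\infty$, uniformly in $\theta$ and $\varrho$.

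Let $G_{\theta,\varrho}$ be the operator with symbol $\chi(\kappa)$. For fixed $\xi$, this symbol vanishes outside a set of $\theta$ of measure $\lc\varrho$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the map $u\mapsto\int G_{\theta,\varrho}u(\cdot,\theta)\,d\theta$ has $L^2$ norm $\lc\varrho^{1/2}$. Interpolation with an exponent $b<q$ gives
\begin{equation}\label{e:G}
\Big\|\int_\Sp G_{\theta,\varrho}u(\cdot,\theta)\,d\theta\Big\|_q\lc\varrho^c\|u\|_{L^q(\R^d\times\Sp)}.
\end{equation}

For (i), we use the classical formula for the symbol of a homogeneous kernel \cite[Ch.~II]{St}:
\[
\widehat{\T F}(\xi)=\int_\Sp\Big(\log\frac{|\xi|}{|\theta\cdot\xi|}-\frac{i\pi}2\operatorname{sgn}(\theta\cdot\xi)\Big)\widehat F(\xi,\theta)\,d\theta .
\]
The second term is an average of directional Hilbert transforms. The logarithm differs by a constant from $\int_0^1\chi(\kappa)\,d\varrho/\varrho$, and the constant does not contribute. So (i) follows from \eqref{e:G}.

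For (ii), the equation gives
\[
(1-\chi(\kappa))\,\hat u=\frac1\varrho\,\frac{1-\chi(\kappa)}{\kappa}\,\frac{\xi}{|\xi|}\cdot\hat v .
\]
Thus the left side in (ii) is $\lc\varrho^c\|u\|_q+\varrho^{-1}\|v\|_q$. Take $\varrho=\delta^{1/2}$.
\end{proof}

We next explain how the equation in (ii) arises. Let $m\ge0$ be an integer and $\delta=2^{-m}$. For a profile $a$ and bounded compactly supported $h$, put
\begin{align*}
T_j^{a,\theta}h(x)&=\avg_{\vartheta\in\Sp,\,|\vartheta-\theta|<\delta}\ \int_0^\infty h(x-t\vartheta,\vartheta)\,a(2^{-j}t)\frac{dt}t,\\
\cN_j^\theta h(x)&=\avg_{\vartheta\in\Sp,\,|\vartheta-\theta|<\delta}\ 2^{-j}\int_{2^{j-2}}^{2^{j+1}}|h(x-t\vartheta,\vartheta)|\,dt .
\end{align*}
Then $T_j^ah=\int_\Sp T_j^{a,\theta}h\,d\theta$ and $|T_j^{a,\theta}h|\lc\cN_j^\theta h$. Write $\theta=(\theta-\vartheta)+\vartheta$, and integrate by parts in $t$ in the second term. This gives
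\begin{equation}\label{e:transport}
\theta\cdot\nabla T_j^{a,\theta}h=\dv v_j+e_j,\qquad |v_j|\lc\delta\,\cN_j^\theta h,\qquad|e_j|\lc2^{-j}\cN_j^\theta h .
\end{equation}
Moreover, the identity $e(x)-e(x-z)=\int_0^1z\cdot\nabla e(x-tz)\,dt$ shows that
\begin{equation}\label{e:div}
(I-V_i)e=\dv(\varkappa_i*e),
\end{equation}
where $\varkappa_i$ is a vector measure supported in $|z|\le2^i$ with total variation at most $2^i$.

\subsection{A local estimate for arrays}

\begin{lemma}\label{l:local}
Let $J$ be a dyadic cube of side $2^k$, and let $a$ be a profile. Let $h_j$, $j\ge k$, be finitely many bounded, compactly supported, array-valued functions on $\R^d\times\Sp$. Put
\[
\beta^q=\int_\Sp\int_{J^{(5)}}\Big(\sum_{j\ge k}\cN_j^\theta|h_j|_r\Big)^qdx\,d\theta .
\]
Then
\[
\Big\|\,\Big|(I-V_{k-m})\sum_{j\ge k}T_j^ah_j\Big|_\infty\Big\|_{L^q(J^{(3)})}\lc\delta^c\beta .
\]
\end{lemma}

\begin{proof}
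Let $0\le\chi_J\le1$ be smooth, equal to $1$ on $J^{(4)}$ and supported in $J^{(5)}$, with $|\nabla\chi_J|\lc2^{-k}$. For a sequence $g=(g_j)_{j\ge k}$ put
\[
Kg=\chi_J\sum_{j\ge k}T_j^ag_j,\qquad V=V_{k-m},\qquad R=(I-V)K .
\]
It suffices to bound $\|\,|Rh|_\infty\|_q$. Let $W_j=|h_j|_r$. The operators $K$ and $V$ are positive, and $\|KW\|_q\lc\beta$.

\emph{Step 1: scalar functions.}
Suppose that $g$ is scalar and $|g_j|\le W_j$. Put $\cN=\one_{J^{(5)}}\sum_j\cN_j^\theta W_j$. By \eqref{e:transport} and the product rule,
\[
\theta\cdot\nabla\Big(\chi_J\sum_{j\ge k}T_j^{a,\theta}g_j\Big)=\dv v+e,\qquad|v|\lc\delta\cN,\quad|e|\lc2^{-k}\cN .
\]
Apply $I-V$ to this equation. By \eqref{e:div}, the right side becomes the divergence of a field of $L^q(\R^d\times\Sp)$ norm $\lc\delta\beta$. Lemma \ref{l:micro}(ii) now gives
\begin{equation}\label{e:scalar}
\|Rg\|_q\lc\delta^c\beta .
\end{equation}

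\emph{Step 2: distribution functions.}
Identify the index sets with intervals of integers. Suppose that the entry of $g_j(z,\theta)$ at the index $l$ is $\mu_{j,z,\theta}(\{u\le l\})$, where $\mu_{j,z,\theta}$ is a nonnegative measure on the set of indices with mass at most $W_j(z,\theta)$. We claim that
\begin{equation}\label{e:monotone}
\|\,|Rg|_\infty\|_q\lc(m+1)^N\delta^c\beta .
\end{equation}
Spread the mass at each index $u$ uniformly over $\prod_i(u_i-1,u_i]$. This does not change $g$. For a Borel set $B\subset\R^N$, let $\mu(B)$ be the scalar sequence $(\mu_{j,z,\theta}(B))_j$. Then $B\mapsto\|K\mu(B)\|_1$ is an absolutely continuous measure on $\R^N$. Put $L=\delta^{-d-1}$. We can cut each coordinate axis into $L$ intervals so that each corresponding slab $S$ satisfies $\|K\mu(S)\|_1\le\|KW\|_1/L$. Hence
\[
VK\mu(S)\lc\delta^{-d}|J|^{-1}L^{-1}\|KW\|_1\one_{J^{(6)}},\qquad\text{so that}\qquad
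\big\|\max_SVK\mu(S)\big\|_q\lc\delta\beta .
\]

Every orthant $\{u\le l\}$ is the disjoint union of a grid orthant, that is, one bounded by the cuts, and a set $B$ covered by $N$ slabs $S_1,\dots,S_N$. By positivity,
\[
|R\mu(B)|\le\sum_i\big(K\mu(S_i)+VK\mu(S_i)\big)=\sum_i\big(R\mu(S_i)+2VK\mu(S_i)\big).
\]
It remains to bound the maximum of $|R\mu(B)|$ over slabs and grid orthants $B$.

Group the $L$ intervals on each axis into dyadic blocks. Products of blocks come in $(1+\log_2L)^N\lc(m+1)^N$ shapes. Each slab or grid orthant is a disjoint union of such boxes, with at most one box of each shape. Boxes of a given shape are disjoint, so $|\sum_B\pm\mu(B)|\le W$ for all choices of signs. By \eqref{e:scalar} and Khintchine's inequality, $\|(\sum_B|R\mu(B)|^2)^{1/2}\|_q\lc\delta^c\beta$ for each shape. This proves \eqref{e:monotone}.

\emph{Step 3: general arrays.}
Let $0<\tau\le1$ and apply (G) to each array $h_j(z,\theta)$. On each product of the resulting intervals, replace the array by its value at the least corner. The new array $h_j'$ satisfies $|h_j-h_j'|_\infty\le N\tau W_j$. Extend it by zero to smaller indices. It then has at most $(2\tau^{-r})^N$ nonzero mixed differences of order $N$, each of size at most $2^NW_j$. Thus $h'$ is $C\tau^{-rN}$ times a difference of two sequences of the kind treated in Step 2. It follows that
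\[
\|\,|Rh|_\infty\|_q\lc\tau\beta+\tau^{-rN}(m+1)^N\delta^c\beta .
\]
Take $\tau$ to be a small power of $\delta$.
\end{proof}

Apply the lemma to a single function $h_k=F$ and sum over the cubes $J$ of side $2^k$. By Jensen's inequality,
\begin{equation}\label{e:single}
\|\,|(I-V_{k-m})T_k^aF|_\infty\|_q\lc2^{-cm}\|\,|F|_r\|_{L^q(\R^d\times\Sp)}.
\end{equation}

\subsection{Estimate of the bad functions}

Let $\mathcal Q$ be a finite family of disjoint dyadic cubes, and let $\A=\sum_{Q\in\mathcal Q}|Q|$. Let $b_Q$ be simple $Y$-valued functions supported in $Q\times\Sp$, with
\begin{equation}\label{e:atoms}
\int b_Q(z,\theta)\,dz=0,\qquad\int\|\,[b_Q(z,\cdot)]_r\|_{L^q(\Sp)}\,dz\lc|Q| .
\end{equation}
Put $b=\sum_Qb_Q$ and $B_i=\sum_{\ell(Q)=2^i}b_Q$. For $s\ge1$ and $k=k(\eps)$ define
\[
D_\eps^s=(I-P_k)\sum_{j\ge k}T_jB_{j-s}+(E_\eps-Z_k)B_{k-s}.
\]

We say that a family of scalar functions $\Upsilon^s(x,\omega)$, $s\ge1$, is \emph{small} if it can be written as $\Upsilon'+\Upsilon''$ with
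\[
\int[\Upsilon']\,dx+\int[\Upsilon'']^q\,dx\lc2^{-cs}\A .
\]
A family $u^s(x)\ge0$ is \emph{negligible} if $|\{u^s>C2^{-cs}\}|\lc2^{-cs}\A$. Finite sums of negligible families are negligible. If $\Upsilon^s$ is small, then $[M\Upsilon^s]$ is negligible by the Fefferman--Stein inequalities.

\begin{lemma}\label{l:bad}
{\rm(i)} If $Y=L^q(\W)$, then $\sum_jT_jB_{j-s}$ is small.

{\rm(ii)} In general, $[(D_\eps^s)_\eps]_\infty$ is negligible.
\end{lemma}

\begin{proof}
Let $m=\lfloor s/2\rfloor$ and $\delta=2^{-m}$, and let $a$ be a profile. By the cancellation in \eqref{e:atoms}, a smooth convolution at scale $2^i$ gains a factor $\ell(Q)2^{-i}$ in the $L^1$ norm of $b_Q$. Hence $\sum_k|Z_kB_{k-s}|_\infty$ is small, and we discard the terms with $Z_k$. For the same reason
\[
\Upsilon_1=\sum_j|V_{j-m}T_j^aB_{j-s}|_\infty
\]
is small.

\emph{Step 1: reduction to functions bounded in $\theta$.}
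Let $w(z)=1+\|\,[b(z,\cdot)]_r\|_{L^q(\Sp)}$ on the union of the cubes, and $w=0$ elsewhere. For $\iota>0$, split $b$ according to whether $[b(z,\theta)]_r$ exceeds $2^{\iota s}w(z)$ or not. From each part subtract its mean in $z$ over each cube.

The first part has norm $\lc2^{-\iota(q-1)s}\A$ in $L^1(\R^d\times\Sp;[\cdot]_r)$. So its contribution is small in (i), and is dominated by the maximal function of a small family in (ii). The second part has norm $\lc2^{\iota s}w(z)$ at every point. The exponents obtained below do not depend on $\iota$, which can be chosen last. We may therefore assume that $b$ is a measurable function with mean zero in $z$ on each cube, and that
\begin{equation}\label{e:w}
[b(z,\theta)]_r\le w(z),\qquad\int_Qw\lc|Q| .
\end{equation}
Let $w_i$ be the restriction of $w$ to the cubes of side $2^i$.

\emph{Step 2: tubes.}
Put
\[
R_j^\theta=\{x:|x\cdot\theta|\le2^{j+2},\ |x-(x\cdot\theta)\theta|\le2^{j+2}\delta\},\qquad
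H_\theta=\sum_j\frac{\one_{R_j^\theta}}{|R_j^\theta|}*w_{j-s}.
\]
Then $\sum_j\cN_j^\theta w_{j-s}\lc H_\theta$. This remains true if the $j$-th term is convolved with a probability measure supported in $|z|\le2^j\delta$. The cubes of $\mathcal Q$ of side at most $2^{j-s}$ which meet $z+2R_j^\theta$ are disjoint and lie in $z+CR_j^\theta$. Hence
\[
\|H_\theta\|_2^2\le2\sum_j\int w_{j-s}(z)\Big(\frac1{|R_j^\theta|}\int_{z+2R_j^\theta}\sum_{i\le j}w_{i-s}\Big)dz\lc\A .
\]
Since also $\|H_\theta\|_1\lc\A$, we obtain
\begin{equation}\label{e:tube}
\|\mathcal H\|_1\lc\A,\qquad\text{where}\quad\mathcal H=\int_\Sp H_\theta^q\,d\theta .
\end{equation}

To prove (i), put $u=\sum_j(I-V_{j-m})T_j^{\phi,\theta}B_{j-s}$. By \eqref{e:transport} and \eqref{e:div}, $\theta\cdot\nabla u=\dv v$, where
\[
v=\sum_j\big((I-V_{j-m})v_j+\varkappa_{j-m}*e_j\big).
\]
Minkowski's inequality in $\omega$ and \eqref{e:w} give $[u]+\delta^{-1}[v]\lc H_\theta$. Apply Lemma \ref{l:micro}(ii) for each $\omega$ and use \eqref{e:tube}. We find that $\sum_j(I-V_{j-m})T_jB_{j-s}$ is small. As $\Upsilon_1$ is small, this proves (i).

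\emph{Step 3: stopping cubes.}
Let $\eta$ be a small power of $\delta$. For a dyadic cube $I$ of side $2^j$ put
\[
\alpha_I=\frac1{|I|}\int_{I^{(5)}}w_{j-s},\qquad \nu(I)=\Big\lfloor\eta^{-1}\sum_{I'\supseteq I}\alpha_{I'}\Big\rfloor .
\]
Only finitely many $\alpha_I$ are nonzero, and $\sum_I\alpha_I|I|\lc\A$. Also $T_j^aw_{j-s}\lc\alpha_I$ on $I^{(3)}$.

Call $J$ a \emph{stopping cube} if $\nu(J)>\nu(\hat J)$. A point $x$ lies in at most $\eta^{-1}\sum_{I\ni x}\alpha_I$ stopping cubes, so the sum of their measures is $\lc\A/\eta$. For an integer $\nu\ge0$, let $\mathcal G_\nu$ be the family of cubes with $\nu(I)=\nu(\hat I)=\nu$. Then $\sum_{I\in\mathcal G_\nu}\alpha_I\one_I\le\eta$. Finally, let $\mathcal E=\{M\mathcal H>1/\eta\}$, so that $|\mathcal E|\lc\eta\A$.

Write $U_k=\sum_{j\ge k}T_j^aB_{j-s}$, and let $2^{j(I)}=\ell(I)$. Define
\begin{align*}
\Upsilon_2&=\delta\sum_jT_j^a|B_{j-s}|_r,\\
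\Upsilon_3&=\sup_\nu\sum_{I\in\mathcal G_\nu}\one_{I^{(3)}}\,T_{j(I)}^a|B_{j(I)-s}|_r,\\
\Upsilon_4&=\sup_J\one_{J^{(3)}}\Big(\big|(I-V_{j(J)-m})U_{j(J)}\big|_\infty+\big|(I-V_{j(J)-m})T^a_{j(J)}B_{j(J)-s}\big|_\infty\Big),
\end{align*}
where $J$ runs over the stopping cubes not contained in $\mathcal E$.

These three families are small. This is clear for $\Upsilon_2$. For $\Upsilon_3$, replace the supremum by an $\ell^q$ sum to get
\[
\int[\Upsilon_3]^q\lc\sum_\nu\Big\|\sum_{I\in\mathcal G_\nu}\alpha_I\one_{I^{(3)}}\Big\|_q^q
\lc\sum_\nu\Big\|\sum_{I\in\mathcal G_\nu}\alpha_I\one_I\Big\|_q^q\lc\eta^{q-1}\A .
\]
The middle inequality follows from duality and the maximal theorem. For $\Upsilon_4$, apply Lemma \ref{l:local} for each $J$ and $\omega$, and then Minkowski's inequality in $\omega$. Since $J\not\subset\mathcal E$, we obtain
\[
\int[\Upsilon_4]^q\lc\delta^{c}\sum_J\int_{J^{(5)}}\mathcal H\lc\delta^c\eta^{-1}\sum_J|J|\lc\delta^c\eta^{-2}\A .
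\]
We fix $\eta=\delta^{c/3}$, with this last value of $c$.

\emph{Step 4: a pointwise bound.}
Put $\Upsilon=\Upsilon_1+\dots+\Upsilon_4$. Fix $x\notin\mathcal E$, $\omega$ and $k$. Let $I_j$ be the dyadic cube of side $2^j$ containing $x$, and let $|z-x|\le3\cdot2^k$. For $j\ge k$ we have
\begin{equation}\label{e:oneterm}
|T_j^aB_{j-s}(z)|_\infty\le\Upsilon(z).
\end{equation}
Indeed, the left side is at most $\Upsilon_1(z)+\Upsilon_4(z)$ if $I_j$ is a stopping cube, and at most $\Upsilon_3(z)$ otherwise. In particular $|U_k(z)-U_{k+2m}(z)|_\infty\le2m\Upsilon(z)$.

Let $k'$ be the least $j\ge k+2m$ for which $I_j$ is a stopping cube. If there is none, put $k'=\infty$ and read all terms with $U_{k'}$ as zero. The cubes $I_j$ with $k+2m\le j<k'$ belong to a single family $\mathcal G_\nu$. Thus
\[
|U_{k+2m}(z)-U_{k'}(z)|_\infty\le\Upsilon_3(z),\qquad|U_{k'}(z)-V_{k'-m}U_{k'}(z)|_\infty\le\Upsilon_4(z).
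\]
Since $2^{k-(k'-m)}\le\delta$, the smoothness of $\varphi$ gives
\[
|V_{k'-m}U_{k'}(z)-V_{k'-m}U_{k'}(x)|_\infty\lc M\Upsilon_2(x).
\]
So for $|z-x|\le3\cdot2^k$, the array $U_k(z)$ differs from an array independent of $z$ by $O((m+1)\Upsilon(z)+M\Upsilon(x))$. The operator $I-P_k$ annihilates constants. We conclude that for almost every $x\notin\mathcal E$,
\[
\sup_k|(I-P_k)U_k(x)|_\infty+\sup_k|T_k^aB_{k-s}(x)|_\infty\lc(m+1)M\Upsilon(x).
\]
The $L^q(\W)$ norm of the left side is therefore negligible, uniformly in $a$. With $a=\phi$, this takes care of the first term of $D_\eps^s$.

\emph{Step 5: the sharp cutoff.}
Use \eqref{e:sharp} with $\tau\approx2^{-c's}$, where $c'>0$ is small. The first term there is a sum of $O(1/\tau)$ terms, each equal to $1/\tau$ times one treated in Step 4. So its contribution is negligible.

For the second term, \eqref{e:w} gives $T_k^{\one_\cI}w_{k-s}\lc\tau$. The reason is that the cubes of side $2^{k-s}$ which meet a shell of width $\tau2^k$ lie in a shell of comparable width. Hence
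\[
\int\Big[\sup_{k,\cI}T_k^{\one_\cI}|B_{k-s}|_\infty\Big]^q\le\int\sum_{k,\cI}\big(T_k^{\one_\cI}w_{k-s}\big)^q\lc\tau^{q-1}\A .
\]
This proves (ii).
\end{proof}

\subsection{Proof of Lemma \ref{l:square}}

Let $\mathcal Q$ be the family of maximal dyadic cubes on which the mean of $\|F\|$ exceeds $2$. It is finite because $F$ is simple. Write $F=g+\sum_Qb_Q$ with $b_Q=\one_Q(F-\avg_QF)$. Then \eqref{e:atoms} holds, and
\[
\A+\int\|g\|^q\lc\int\psi(\|F\|).
\]

The second operator of the lemma is bounded on $L^q$. This follows from Khintchine's inequality, the bound $|\Delta_jg(x+2^jv)|\lc M\Delta_jg(x)$, and the Fefferman--Stein and square function inequalities. Also $\mathcal Sb_Q$ is supported in $Q^{(1)}$. The lemma follows in this case.

The first operator is $\Psi\T$, where $\Psi$ is convolution with a kernel depending on $(v,\varsigma)$. Uniformly in $(v,\varsigma)$, this kernel has bounded Fourier transform and satisfies $|\nabla\Psi(x)|\lc|x|^{-d-1}$. So $\Psi$ is of strong type $(q,q)$ and of weak type $(1,1)$, from functions with values in $L^q(\W)$ to functions with values in $L^q(\omega,v,\varsigma)$. Write
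\[
\T F=\T g+\sum_{s\ge1}\sum_jT_jB_{j-s}+\sum_Q\sum_{2^j\le\ell(Q)}T_jb_Q .
\]
The first term is bounded in $L^q$ by Lemma \ref{l:micro}(i). By Lemma \ref{l:bad}(i), the second equals $u'+u''$ with $\int[u']+\int[u'']^q\lc\A$. Both therefore give the required bound. For the third term, $b_Q$ is cancellative, so
\[
\Psi T_jb_Q(x)=\iiint\big(\Psi(x-z-t\theta)-\Psi(x-z)\big)b_Q(z,\theta)\,\phi(2^{-j}t)\frac{dt}t\,d\theta\,dz .
\]
For $2^j\le\ell(Q)$ and $x\notin Q^{(5)}$, this has norm $\lc2^j|Q|\dist(x,Q)^{-d-1}$. Summing in $j$ and $Q$, we get a function whose integral outside $\bigcup_QQ^{(5)}$ is $\lc\A$. \qed

\subsection{Proof of Lemma \ref{l:main}}

Denote the right side of the desired inequality by $\mathcal R$. Multiplying $G$ by a constant changes $\mathcal R$ by a bounded factor. We may therefore replace the threshold $1$ by a large constant.

\emph{Step 1: decomposition.}
For a dyadic cube $Q$, define $\Sigma_QG$ in the same way as $\Sigma G(x)$, $x\in Q$, but with the sum restricted to $2^i>\ell(Q)$. This number does not depend on $x\in Q$. Let $\mathcal Q$ be the finite family of maximal dyadic cubes such that
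\[
\avg_{x\in Q}\,[G(x,\cdot)]_*>2\qquad\text{or}\qquad\Sigma_QG>1 .
\]
Then $\A\lc\mathcal R$. Put $b_Q=\one_Q(G-\avg_QG)$ and $g=G-\sum_Qb_Q$. These functions are simple and cancellative. By maximality,
\begin{equation}\label{e:cz}
[g(x,\cdot)]_*\lc1,\qquad\int[b_Q(z,\cdot)]_*\,dz\lc|Q| .
\end{equation}
Outside the cubes we have $\Sigma g=\Sigma G\le1$. On $Q\in\mathcal Q$ we have $\Sigma g=\Sigma_QG\le\Sigma_{\hat Q}G+C\lc1$. With $\mathfrak s=(\sum_i|\Delta_ig|_\infty^r)^{1/r}$, it follows that
\begin{equation}\label{e:g}
\iiint\big(|g|_r^q+\mathfrak s^q\big)\,dx\,d\theta\,d\omega\lc\mathcal R .
\end{equation}

\emph{Step 2: the bad function.}
By \eqref{e:D} and the supports of the kernels, $D_\eps b=\sum_{s\ge1}D_\eps^s$ outside $\bigcup_QQ^{(5)}$. We claim that
\begin{equation}\label{e:L1}
\int[(D_\eps^s)_\eps]_r\,dx\lc\A .
\end{equation}
Let $\ell(Q)=2^{j-s}$. For $k\le j$,
\[
(I-P_k)T_jb_Q(x)=\int2^{-jd}\big((I-P_{k-j})\,b_Q(z,\cdot)^\sharp\big)\big(2^{-j}(x-z)\big)\,dz .
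\]
The functions $(I-P_l)\beta^\sharp$, $l\le0$, are supported in $|u|\le5$. Multiplying an array by the indicator of an interval in one index increases its norm by at most a constant factor. So \eqref{e:star}, \eqref{e:cz} and H\"older's inequality give
\[
\int\big[\big(\one_{\{k(\eps)\le j\}}(I-P_{k(\eps)})T_jb_Q\big)_\eps\big]_r\,dx\lc|Q| .
\]
The array $(\one_{\{k(\eps)=j\}}(E_\eps-Z_j)b_Q)_\eps$ obeys the same bound. Indeed, $Z_j$ is bounded on $L^1$, and on this range of $\eps$ both the size and the total variation of $E_\eps b_Q$ are at most $T_j^a|b_Q|_r$ with $a=\one_{[1/4,1]}$. Summing over $Q$ proves \eqref{e:L1}.

Let $c'>0$ be small. By \eqref{e:L1}, $[(D^s_\eps)_\eps]_r\le2^{c's}$ outside a set of measure $\lc2^{-c's}\A$. Now \eqref{e:interp}, H\"older's inequality in $\omega$ and Lemma \ref{l:bad}(ii) show that $[(D_\eps^s)_\eps]_{r_1}$ is negligible. Summing over $s$, we get
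\begin{equation}\label{e:badfinal}
|\{[(D_\eps b)_\eps]_{r_1}>C\}|\lc\A .
\end{equation}

\emph{Step 3: the good function at one scale.}
Fix $\omega$. In the rest of the proof, $\|\cdot\|_q$ is the norm in $x$ or in $(x,\theta)$. By \eqref{e:D}, $D_\eps=\sum_{s\ge0}R_\eps^s$, where, with $k=k(\eps)$,
\[
R_\eps^s=(I-P_k)T_{k+s}\quad(s\ge1),\qquad R_\eps^0=(I-P_k)T_k+E_\eps-Z_k .
\]
Let $\Delta_i^\circ F=\Delta_iF-\avg_\theta\Delta_iF$. We claim that for $t\in\Z$ and bounded, compactly supported, array-valued $F$,
\begin{equation}\label{e:onescale}
\Big\|\sup_{k(\eps)=k}|R_\eps^s\Delta^\circ_{k+t}F|_\infty\Big\|_q\lc2^{-c(s+|t|)}\|\,|F|_r\|_q .
\end{equation}
Normalize $\|\,|F|_r\|_q=1$ and put $\widetilde F=\Delta_{k+t}^\circ F$.

Suppose first that $t\ge s/2$. Since $\widetilde F$ is constant in $x$ on the dyadic cubes of side $2^{k+t-1}$,
\[
\|\,|\widetilde F(\cdot-u)-\widetilde F|_\infty\|_q\lc2^{-t/q}\qquad(|u|\le4\cdot2^k).
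\]
The operator $T_{k+s}$ is bounded and commutes with translations. The operators $I-P_k$ and $Z_k$ annihilate functions independent of $x$, and so does $E_\eps$ if the function is cancellative. Subtracting the value at $x$ under the integrals, we obtain the bound $2^{-t/q}$. This suffices, as $t\ge(s+|t|)/3$.

Now suppose that $t<s/2$, so that $s-t\ge(s+|t|)/3$. Put $j=k+s$ and $m=\lfloor(s-t)/2\rfloor$. Since $\widetilde F$ has mean zero on the cubes of side $2^{k+t}$, we have $\|\,|V_{j-m}\widetilde F|_\infty\|_q\lc2^{-m}$. Together with \eqref{e:single}, this gives
\[
\|\,|T_j^a\widetilde F|_\infty\|_q\lc2^{-c(s-t)}
\]
for every profile $a$. This handles $(I-P_k)T_{k+s}$. If $s=0$, then $t<0$, and the term with $Z_k$ is $\lc2^{-|t|}$ by the smoothness of $\zeta^\theta$. By \eqref{e:sharp} and H\"older's inequality in the radial variable, the term with $E_\eps$ is $\lc\tau^{-2}2^{-c|t|}+\tau^{1-1/q}$. Taking $\tau$ comparable to a small power of $2^{-|t|}$ completes the proof of \eqref{e:onescale}.

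\emph{Step 4: the good function at all scales.}
Put $g^{s,t}=(R_\eps^s\Delta_{k(\eps)+t}\,g)_\eps$, so that $(D_\eps g)_\eps=\sum_{s,t}g^{s,t}$. Let $M_\theta$ be the one-dimensional maximal operator in the direction $\theta$, and set
\[
\mathcal Mh=M\Big(\int_\Sp M_\theta\big(h(\cdot,\theta)\big)\,d\theta\Big).
\]
By the Fefferman--Stein and Minkowski inequalities, $\mathcal M$ is bounded on $L^q$ and on $L^q(\ell^r)$. In either norm $|\cdot|_\infty$ or $|\cdot|_r$ we have $|R_\eps^sF|\lc\mathcal M|F|$. The total variation of $R_\eps^sF$ over $\{\eps:k(\eps)=k\}$ obeys the same bound. Therefore
\[
|g^{s,t}|_r\lc\mathcal M(M|g|_r)+\Big(\sum_i(\mathcal M|\Delta_ig|_\infty)^r\Big)^{1/r}.
\]
With $\mathfrak g=\|\,|g|_r\|_q+\|\mathfrak s\|_q$, this gives
\begin{equation}\label{e:goodr}
\|\,|g^{s,t}|_r\|_q\lc\mathfrak g .
\end{equation}

To get decay in the norm $|\cdot|_\infty$, let $0<\eta\le1$ and write $\Delta_ig=F_i'+F_i''$, where
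\[
F_i'=\Delta_ig\cdot\one_{\{|\Delta_ig|_\infty>\eta\mathfrak s\}}.
\]
Since $g$ is cancellative, $\Delta_ig=\Delta_i^\circ F_i'+\Delta_i^\circ F_i''$. We have $|F_i''|_\infty\le\eta\mathfrak s$ for all $i$. By the maximal bounds above, the $F_i''$ contribute $\lc\eta\mathfrak g$ to $\|\,|g^{s,t}|_\infty\|_q$.

At each point $(x,\theta)$, at most $\eta^{-r}$ of the $F_i'$ are nonzero. Hence $\sum_i|F_i'|_r^q\lc\eta^{-r}(M|g|_r)^q$. For these terms we replace the supremum over $k$ by an $\ell^q$ sum and use \eqref{e:onescale}. Altogether,
\[
\|\,|g^{s,t}|_\infty\|_q\lc\big(\eta+\eta^{-r/q}2^{-c(s+|t|)}\big)\mathfrak g .
\]
Take $\eta$ to be a small power of $2^{-(s+|t|)}$. Combining this with \eqref{e:goodr} and \eqref{e:interp}, we obtain $\|\,|g^{s,t}|_{r_1}\|_q\lc2^{-c(s+|t|)}\mathfrak g$.

Sum over $s$ and $t$, raise to the power $q$ and integrate in $\omega$. By \eqref{e:g},
\[
\int[(D_\eps g)_\eps]_{r_1}^q\,dx\lc\mathcal R .
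\]
With Chebyshev's inequality and \eqref{e:badfinal}, this proves Lemma \ref{l:main}, and hence Theorem \ref{t:main}. \qed

\section{Applications of Theorem \ref{t:main}}\label{s:5}

In this section $r>2$, and $\Omega$ satisfies the hypotheses of Theorem \ref{t:main}. We say that an operator is of \emph{weak type $L(\log L)^{n-1}$} if it satisfies the inequality of that theorem. We write $f\in L(\log L)^{n-1}$ if $|f|\log^{n-1}(e+|f|)$ is integrable.

\subsection{Maximal truncations and principal values}

\begin{theorem}\label{t:max}
For every $n$, the operator $T_\Omega^*$ is of weak type $L(\log L)^{n-1}$. If $f\in L(\log L)^{n-1}$, then $T_{\Omega,\eps}f(x)$ converges for almost every $x$ as $\eps_1,\dots,\eps_n$ tend to zero independently.
\end{theorem}

\begin{proof}
The first assertion holds because $|a|_\infty\le|a|_r$. If $|a|_r<\infty$, then the slices $a^i(t)$ converge uniformly as $t\to0$, for each $i$. Changing one coordinate at a time, we see that $a(\eps)$ satisfies the Cauchy criterion as $\max_i\eps_i\to0$.
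\end{proof}

\begin{remark}\label{r:sharp}
Let $\Omega$ be a tensor product of nonzero continuous functions of mean zero, and let $f$ be the indicator of the product of the unit balls. Then $T_\Omega^*f(x)\gtrsim\prod_i|x_i|^{-d_i}$ when each $x_i$ is large and lies in a suitable cone. Hence $|\{T_\Omega^*f>\lambda\}|\gtrsim\lambda^{-1}\log^{n-1}(1/\lambda)$ for small $\lambda$. So in Theorems \ref{t:main} and \ref{t:max}, the function $t\log^{n-1}(e+t)$ cannot be replaced by one of smaller order at infinity.
\end{remark}

\subsection{The multiple Hilbert transform}

Take $d_1=\dots=d_n=1$ and let $\Omega(\theta)$ be a multiple of $\theta_1\cdots\theta_n$. Then $T_{\Omega,\eps}$ is a multiple of
\[
H_\eps f(x)=\int_{|u_1|>\eps_1,\dots,|u_n|>\eps_n}\frac{f(x-u)}{u_1\cdots u_n}\,du .
\]
From \eqref{e:chain} we obtain the following result.

\begin{theorem}
The operator $f\mapsto\sup\big(\sum_j|H_{\eps^j}f-H_{\eps^{j-1}}f|^r\big)^{1/r}$, where the supremum is over all coordinatewise increasing chains, is of weak type $L(\log L)^{n-1}$.
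\end{theorem}

\subsection{Rough averages}

For $t\in(0,\infty)^n$ put
\[
A_{\Omega,t}f(x)=\frac1{t_1^{d_1}\cdots t_n^{d_n}}\int_{|x_1-y_1|<t_1,\dots,|x_n-y_n|<t_n}\Omega(y,(x-y)')f(y)\,dy .
\]

\begin{theorem}
The operator $f\mapsto|(A_{\Omega,t}f)_t|_r$ is of weak type $L(\log L)^{n-1}$.
\end{theorem}

\begin{proof}
In each variable use the identity
\[
t^{-d}\one_{\{|u|\le t\}}=|u|^{-d}\int_0^1\big(\one_{\{|u|>\sigma t\}}-\one_{\{|u|>t\}}\big)\,d(\sigma^d).
\]
It expresses $(A_{\Omega,t}f)_t$ as a signed sum of $2^n$ averages of coordinatewise dilates of $(T_{\Omega,\eps}f)_\eps$. The norm $|\cdot|_r$ is invariant under such dilations.
\end{proof}

\subsection{Ergodic singular integrals}

Let $(U_u)_{u\in\R^{\mathbf d}}$ be a jointly measurable, measure-preserving action on a probability space $X$.

\begin{theorem}
Suppose that $\Omega$ does not depend on $y$, and let $f\in L(\log L)^{n-1}(X)$. Then for almost every $x\in X$ the integrals
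\[
\int_{\eps_1<|u_1|<R_1,\dots,\eps_n<|u_n|<R_n}\frac{\Omega(u')}{\prod_i|u_i|^{d_i}}\,f(U_{-u}x)\,du
\]
converge as all $\eps_i\to0$ and all $R_i\to\infty$ independently.
\end{theorem}

\begin{proof}
Let $S_tf$ be the same integral in polar coordinates, with the $i$-th radial variable integrated over the oriented interval from $t_i$ to $1$. For the translation action on $\R^{\mathbf d}$, the family $(S_tf)_t$ is a signed sum of $2^n$ copies of $(T_{\Omega,t}f)_t$ with some arguments set equal to $1$. So $|(S_tf)_t|_r$ is of weak type $L(\log L)^{n-1}$ there.

For finitely many $t$ the kernels have compact support, and Calder\'on's transference argument \cite{Ca} applies. That is, we use the inequality for the function $u\mapsto f(U_ux)\one_{\{|u|<L\}}$, integrate in $x$, divide by the volume of the ball and let $L\to\infty$. Thus $|(S_tf(x))_t|_r<\infty$ almost everywhere on $X$. As in the proof of Theorem \ref{t:max}, $S_tf(x)$ then converges whenever each $t_i$ tends to $0$ or to $\infty$. The integral in the statement is a signed sum of $2^n$ such terms.
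\end{proof}

\section{Some further problems}\label{s:6}

\subsection{The size of the kernel}
In view of Theorem C, it is natural to ask whether Theorem \ref{t:main} holds for convolution kernels with $\Omega\in L(\log L)^n(\mathbf S)$. Our proof does not give this. It uses $q>1$ both in Lemma \ref{l:micro} and for the values of the auxiliary functions.

\subsection{Jumps at the exponent two}
By \eqref{e:chain}, Theorem \ref{t:main} bounds the number of jumps larger than $\eta$ along any chain by a multiple of $\eta^{-r}$, for every $r>2$. We do not know whether the jump inequality with $r=2$ holds at the endpoint $L(\log L)^{n-1}$ when $n\ge2$. Each use of Lemma \ref{l:main} raises the exponent slightly, so our induction does not reach it.

\end{document}
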